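\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf Non-existence of pure three-soliton solutions\\ of the modified regularized long-wave equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two solitons of the modified regularized long-wave equation scatter elastically, and simulations have suggested that three do as well. We prove that they do not. For every $N\ge3$, all distinct speeds greater than one and all phases, no smooth solution with bounded derivatives is a sum of $N$ solitons in the far past and a sum of solitons in the far future. Here the remainders are required to decay faster than every power of time. The proof turns the failure of Hirota's three-soliton condition, which we compute in closed form, into an obstruction for solutions of any functional form. We also give exact localised solutions which blow up in finite time.
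\end{abstract}

\section{Introduction}

The solitons of an integrable equation in $(1+1)$ dimensions come out of every collision with their original shapes and speeds, and the phase-shift of each is a sum of two-body terms. Hirota's method~\cite{Hirota} exhibits this behaviour in closed form. For a bilinear equation of KdV type it always produces one- and two-soliton solutions, whereas three solitons require an algebraic condition which very few equations satisfy~\cite{Hietarinta}. The failure of this condition rules out one particular formula. It leaves open whether three solitons scatter elastically in some other way.

The modified regularized long-wave (mRLW) equation of Gibbon, Eilbeck and Dodd~\cite{Gibbon} is a natural test case, since it has exact two-soliton solutions but fails the condition. Ter Braak and Zakrzewski~\cite{tBZ} simulated its three-soliton collisions. Within their accuracy the solitons were restored and the phase-shifts were additive, and they suggested that three-soliton solutions may exist beyond the reach of Hirota's method. Later work on quasi-integrability~\cite{tBFZ,Blas} found asymptotically conserved charges, analytically for two solitons and numerically for three. To our knowledge the existence question has remained open.

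We answer it in the negative, for any number $N\ge3$ of solitons and with no smallness or genericity assumption on their parameters. Inelasticity theorems are known for other equations. Martel, Merle and Mizumachi~\cite{MMM} treated a large and a small soliton of the RLW equation. For the quartic KdV equation, Martel and Merle~\cite{MM} excluded pure $N$-soliton solutions in an explicit range of speeds, and Liu and Yang~\cite{LY} recently covered all speeds for $N=2$. From~\cite{MM} we take the idea of finding the contradiction in the far tails of the solution. Analytic continuation of a Laplace transform, which we use below, is also central to~\cite{LY}. In all these works the obstruction comes from a pair of solitons. For the mRLW equation no pair gives one, and we have to isolate a three-body effect.

The next section states the theorem and computes the error made by Hirota's ansatz. Section~\ref{sec:three} contains the proof, and section~\ref{sec:blow} deals with the blow-up reported in~\cite{tBZ}. We finish with some comments on what is left open. An algebraic calculation and a decay estimate are given in the appendices.

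\section{The modified regularized long-wave equation}

The mRLW equation is
\begin{equation}\label{mrlw}
E(q)\equiv q_{xxtt}-q_{xt}-q_{tt}+B(q)=0\,,\qquad B(q)\equiv2q_{xx}q_{tt}+4q_{xt}^2\,,
\end{equation}
and its soliton field is $u=-q_{xt}$. We write $X=(x,t)$. The equation is unchanged by the reflection $X\to-X$ and by adding an affine function of $X$ to $q$.

For $\zeta=(K,\Omega)$ we put $\zeta\cdot X=Kx-\Omega t$, and we let polynomials in $\zeta$ act as differential operators through $K=\partial_x$, $\Omega=-\partial_t$. The linear part of~(\ref{mrlw}) is then
\[
P(K,\Omega)=\Omega\,\big[K-(1-K^2)\Omega\big]\,.
\]
Its zero set has a static branch $\Omega=0$ and a dispersive branch $\Omega=\omega(K)$, where
\begin{equation}\label{omega}
\omega(K)=\frac{K}{1-K^2}\,,\qquad \re\omega(K)=\frac{(1-|K|^2)\re K}{|1-K^2|^2}\,.
\end{equation}
Hirota's bilinear form of the equation is the identity
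\begin{equation}\label{bil}
f^2E(\ln f)=\tfrac12\sum_{\zeta,\zeta'}f_\zeta f_{\zeta'}P(\zeta-\zeta')\,e^{(\zeta+\zeta')\cdot X}\qquad\text{for}\quad f=\sum_\zeta f_\zeta\, e^{\zeta\cdot X}\,.
\end{equation}

As in~\cite{tBZ}, we consider wave numbers $1>k_1>\dots>k_N>0$. We set $\omega_j=\omega(k_j)$, $p_j=(k_j,\omega_j)$ and $\eta_j=p_j\cdot X+\delta_j$. The $j$th soliton is $q_j=\ln(1+e^{\eta_j})$ and has speed $c_j=\omega_j/k_j>1$. A short calculation gives
\begin{equation}\label{pair}
P(p_i\mp p_j)=\mp\frac{k_ik_j\,\Pi(k_i,\pm k_j)}{(1-k_i^2)^2(1-k_j^2)^2}\,,\qquad
\Pi(k,k')\equiv(k-k')^2(1+kk')(3-k^2+kk'-k'^2)\,.
\end{equation}
Thus $P(p_i-p_j)<0<P(p_i+p_j)$ for $i\ne j$, and the two-soliton coefficient
\[
A_{ij}=-\frac{P(p_i-p_j)}{P(p_i+p_j)}=\frac{\Pi(k_i,k_j)}{\Pi(k_i,-k_j)}
\]
is positive.

By an \emph{incoming $N$-soliton} we mean a smooth solution $q$ on $\mathbb R^2$, each of whose derivatives of order at least two is bounded, such that for some such $k_j$ and some real $\delta_j$
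\begin{equation}\label{in}
\sup_x\Big|\partial^\alpha\Big(q-\sum_{j=1}^Nq_j\Big)\Big|=O(|t|^{-n})\quad\text{as }t\to-\infty\,,\qquad\text{for }|\alpha|=2\text{ and all }n\,.
\end{equation}
Outgoing multi-solitons are defined in the same way with $t\to+\infty$. A solution is \emph{pure} if it is both incoming and outgoing. The numbers of solitons, their speeds and their phases may differ at the two ends. The exact one- and two-soliton solutions are pure.

\begin{theorem}\label{main}
Let $q$ be an incoming $N$-soliton with $N\ge3$. Then there is no $\sigma>0$ for which
\begin{equation}\label{nowake}
\sup_{x\le0}|q_{xx}(x,t)|=O(e^{-\sigma t})\qquad\text{as }t\to+\infty\,,
\end{equation}
and $q$ is not an outgoing multi-soliton. Hence the mRLW equation has no pure solution with three or more solitons.
\end{theorem}

Let us fix some conventions. A smooth function is \emph{localised} in a region if, for some $\sigma>0$, it and all its derivatives are $O(e^{-\sigma|X|})$ there. We often use the Landau--Kolmogorov interpolation inequality in the following form. If the derivatives of $h$ of order at least two are bounded, and $|h|\le m$ on a unit square, then on that square
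\begin{equation}\label{LK}
|\partial^\alpha h|\le C_{\alpha,\vartheta}\,(m+m^\vartheta)\qquad\text{for all }\alpha\text{ and all }0<\vartheta<1\,.
\end{equation}

We work in one of the half-planes $t\le0$ and $x\le0$. Both contain the rays $x=c_jt$, $t<0$, along which the solitons arrive. We cut the half-plane into $N$ closed convex sectors, by one ray strictly between each two neighbouring soliton rays. A statement holds \emph{near the $j$th ray} if it holds in the $j$th sector for every choice of the cuts. Put $\theta_j=e^{\eta_j}/(1+e^{\eta_j})$. Near the $j$th ray the functions $1-\theta_i$ with $i<j$, and $\theta_i$ with $i>j$, are localised.

\subsection{The error of Hirota's ansatz}

For $I\subset\{1,\dots,N\}$ let $A_I$ be the product of the $A_{ij}$ over all pairs in $I$, and let $p_I=\sum_{j\in I}p_j$. Hirota's ansatz with incoming phases $\eta_j$ is
\[
f=\sum_IA_I\prod_{j\in I}e^{\hat\eta_j}\,,\qquad\hat\eta_j=\eta_j-\sum_{i<j}\ln A_{ij}\,.
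\]
We can write it as
\[
f=b(\theta)\prod_j(1+e^{\eta_j})\,,\qquad b(\theta)=\sum_Ib_I\prod_{j\in I}\theta_j\prod_{j\notin I}(1-\theta_j)\,,
\]
where all $b_I>0$, and $b_I=1$ for $I=\{1,\dots,m\}$, $0\le m\le N$. So $b>0$ on the cube $[0,1]^N$, and $\ln f-\sum q_j=\ln b$ is localised in both half-planes.

To compute the error $G\equiv E(\ln f)$, we group the pairs $(I,J)$ in~(\ref{bil}) according to their intersection $U$ and their symmetric difference $V$. This gives
\begin{gather}
G=\sum_V\Delta_VG_V\,,\qquad G_V=R_V(\theta)\prod_{v\in V}\theta_v(1-\theta_v)\,,\label{G}\\
\Delta_V=\tfrac12\sum_{I\subset V}A_IA_{V\setminus I}\,P(p_I-p_{V\setminus I})\,.\nonumber
\end{gather}
Here $b^2R_V$ is a combination, with positive coefficients, of all the products $\prod_{u\in U}\theta_u^2\prod_{u\notin U\cup V}(1-\theta_u)^2$ with $U\cap V=\emptyset$. Therefore $R_V$ is smooth and positive on the cube. We have $\Delta_V=0$ for $|V|\le2$, and so $G$ is localised in both half-planes. Hirota's three-soliton condition is the vanishing of $\Delta_V$ for $|V|=3$.

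\begin{lemma}\label{delta}
For a triple $V$, let $c=\sum_{v\in V}c_v$ and $s_1=\sum_{v\in V}k_v^2$. Then
\begin{equation}\label{Delta}
\Delta_V=4c\,\big[(5-s_1)c-(6-s_1)\big]\prod_{v\in V}k_v^2\prod_{\substack{i,j\in V\\ i<j}}\frac{(k_i-k_j)^2}{(1-k_ik_j)(3-k_i^2-k_ik_j-k_j^2)}>0\,.
\end{equation}
\end{lemma}

The formula is derived in appendix~\ref{appA}. Positivity follows from $c>3$ and $s_1<3$.

The derivatives of $G_V$ are $O\big(\exp(-\sum_{v\in V}|k_vx-\omega_vt|)\big)$. For $x\le0$ they are therefore $O(e^{\kappa_Vx})$, where
\[
\kappa_V\equiv\min_{s\in\mathbb R}\sum_{v\in V}|k_v-\omega_vs|\,.
\]
For $N\ge3$ we put $\kappa\equiv\min_{|V|=3}\kappa_V$. At most one term of the sum vanishes at any $s$, so $\kappa>0$ and $\kappa_V>\kappa$ whenever $|V|>3$. For a triple $i<j<l$, the choice $s=1/c_i$ gives $\kappa_V\le k_j(1-c_j/c_i)+k_l(1-c_l/c_i)$. Hence
\begin{equation}\label{kappa}
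0<\kappa<2\,.
\end{equation}

\section{Three and more solitons}\label{sec:three}

We compare a solution with the ansatz by writing $q=\ln f+w$. Then
\begin{equation}\label{weq}
\mathcal Lw=-G-B(w)\,,
\end{equation}
where $\mathcal L$ is the linearisation of $E$ at $\ln f$. Our plan is to show that a pure solution would have $w$ so small as $x\to-\infty$ that $G$ could not excite the static branch. We then check that $G$ does excite it.

\subsection{Linearisation about the solitons}

We begin with one soliton and drop its index. Products of operators denote compositions, and functions act by multiplication. Let $P^\pm(\zeta)=P(\zeta\pm p)$ and
\[
\Lambda=P^++P^--2P=2\,(k^2\partial_t^2-4k\omega\,\partial_x\partial_t+\omega^2\partial_x^2)\,.
\]
The linearisation of $E$ at the soliton is $L=P+\theta(1-\theta)\Lambda$. We also define
\[
T=P^--\theta^2\Lambda\,,\qquad S=P^--\theta\Lambda\,.
\]

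\begin{lemma}\label{inter}
We have $PT=SL$. Moreover, for any functions $h$ and $w$, and with $g=(1+e^\eta)w$,
\begin{gather}
Sh=(1-\theta)P^-\big[(1+e^\eta)^2h\big]-P\big[e^\eta h\big]\,,\label{S}\\
P^-g=Tw+e^\eta Lw\,,\qquad Pg=-e^\eta Tw+(1+2e^\eta)Lw\,.\label{g}
\end{gather}
\end{lemma}

\begin{proof}
The rules $P[e^\eta h]=e^\eta P^+h$ and $P^-[e^\eta h]=e^\eta Ph$ give~(\ref{S}). They also give $P^-g=P^-w+e^\eta Pw$ and $(1+e^\eta)^2Lw=Pg+e^\eta P^-g$. These two relations imply~(\ref{g}), because $e^\eta(L-P)=\theta^2\Lambda$. Applying $P^-$ to the second of them yields $(1-\theta)P^-[(1+e^\eta)^2Lw]=PP^-g$. So, by~(\ref{S}) and~(\ref{g}), $SLw=P[P^-g-e^\eta Lw]=PTw$.
\end{proof}

Thus $T$ maps perturbations of the soliton to free waves. Relations of this Darboux type are familiar for integrable equations (see, {\it e.g.},~\cite{KHO}), but the proof above needs only the bilinear form.

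For $N$ solitons we introduce the constant-coefficient operators
\[
M_m=\prod_{i\le m}(P_i^--\Lambda_i)\prod_{i>m}P_i^-\,,\qquad Q_j=\prod_{i<j}(P_i^--\Lambda_i)\prod_{i>j}P_i^-\,,
\]
which satisfy $M_{j-1}=Q_jP_j^-$ and $M_j=M_{j-1}-Q_j\Lambda_j$. We then put
\[
\mathcal T=M_0-\sum_jQ_j\,\theta_j^2\,\Lambda_j\,,\qquad\mathcal S=M_0-\sum_jQ_j\,\theta_j\,\Lambda_j\,.
\]
Let $\simeq$ denote equality up to a differential operator with localised coefficients. Near the $j$th ray the sums telescope, and so
\begin{equation}\label{near}
\mathcal T\simeq Q_jT_j\,,\qquad\mathcal S\simeq Q_jS_j\,,\qquad\mathcal L\simeq L_j\,.
\end{equation}
Since $P$ commutes with $Q_j$, lemma~\ref{inter} shows that in either half-plane
\begin{equation}\label{global}
P\,\mathcal T\simeq\mathcal S\,\mathcal L\,.
\end{equation}

Next we explain how $w$ is recovered from $\mathcal Tw$ and $\mathcal Lw$. Near the $j$th ray this is done in two stages:
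\begin{enumerate}
\item[(i)] for $\phi=T_jw$, equation~(\ref{near}) gives $Q_j\phi\simeq\mathcal Tw$ and $P\phi\simeq S_j\mathcal Lw$, from which we find $\phi$;
\item[(ii)] for $g=(1+e^{\eta_j})w$, equation~(\ref{g}) gives $P_j^-g$ and $Pg$, from which we find $g$.
\end{enumerate}
Each stage is an overdetermined system with constant coefficients, so we need the common zeros of its two polynomials. On the static branch,
\begin{equation}\label{static}
P_j^-(K,0)=-\omega_j^2K\big(k_j+k_j^{-1}-K\big)\,,\qquad(P_j^--\Lambda_j)(K,0)=-\omega_j^2K\big(k_j+k_j^{-1}+K\big)\,.
\end{equation}
On the dispersive branch we use~(\ref{pair}), which holds also for complex wave numbers. The complex common zeros of $P$ and $P_j^-$ thus form the set of six real points
\[
Z_j=\Big\{0,\ p_j,\ (k_j+k_j^{-1},0),\ (-k_j^{-1},\omega_j),\ \big(K_\pm,\omega(K_\pm)\big)\Big\}\,,\qquad K_\pm=\tfrac12\Big(k_j\pm\sqrt{12-3k_j^2}\Big)\,.
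\]
Note that $K_+>1$ and $K_-<-1$, so that $\omega(K_+)<0$. As $P_i^--\Lambda_i=2P-P_i^+$ and $P$ is even, the common zeros of $P$ and $Q_j$ lie in the union of the sets $\pm Z_i$.

In either stage, choose for each common zero $z$ a real affine function $\ell_z$ with $\ell_z(z)=0$. By Hilbert's Nullstellensatz, some power of $\prod_z\ell_z$ lies in the ideal generated by the two polynomials. So we know the result of applying this power to $\phi$ or to $g$, and it remains to remove first-order factors one at a time. A factor $\ell=\ell_0+Y\cdot\nabla$ is removed by the formula
\begin{equation}\label{remove}
h(X)=\int_0^\infty e^{-\ell_0s}\,(\ell h)(X-sY)\,\mathrm ds\,,
\end{equation}
which is valid when the integral converges and $e^{-\ell_0s}h(X-sY)\to0$.

A first use of this procedure is the following result, proved in appendix~\ref{appB}.

\begin{proposition}\label{exp}
Let $q$ be an incoming $N$-soliton, $N\ge1$. After adding an affine function to $q$, there are $\sigma,\mu,C>0$ such that $w=q-\ln f$ satisfies
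\[
|w|\le Ce^{\sigma t}\quad\text{for }t\le0\,,\qquad\qquad|w|\le Ce^{C\max(t,0)-\mu|x|}\quad\text{for all }(x,t)\,.
\]
\end{proposition}

\subsection{The region behind the collision}

The main step concerns only the half-plane $x\le0$, and so makes no reference to the outgoing solitons.

\begin{proposition}\label{half}
For $N\ge3$, the mRLW equation has no solution in $x\le0$ for which $w=q-\ln f$ is localised.
\end{proposition}

Let $\mathcal E$ be the class of localised functions on $\mathbb R^2$ which vanish for $x\ge0$. For $h\in\mathcal E$ we define
\[
\ord h=\sup\{a:\ h=O(e^{ax})\text{ uniformly in }t\}>0\,.
\]
If $a<\ord h$, then taking a weighted geometric mean of the two bounds on $h$ and using~(\ref{LK}) shows that all derivatives of $h$ are $O(e^{ax-\epsilon|t|})$ for some $\epsilon>0$. So differentiation does not lower the order. Multiplication by a localised function raises any finite order.

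\begin{lemma}\label{divide}
If $\Phi\in\mathcal E$, then $\ord\Phi\ge\ord P\Phi$.
\end{lemma}

\begin{proof}
Let $F=P\Phi$ and $0<a<a'<\ord F$. The transform
\[
\hat F(\zeta)=\iint e^{-\zeta\cdot X}F\,\mathrm dx\,\mathrm dt
\]
is holomorphic for $\re K<a'$ and $|\re\Omega|<\epsilon$, and it decreases rapidly in the imaginary directions. For some $0<\sigma<\min(a,\epsilon)$ we have $\hat F=P\hat\Phi$ when $\re K<\sigma$ and $|\re\Omega|<\sigma$.

Take $\Omega\ne0$ purely imaginary and write $P=\Omega^2(K^2+K/\Omega-1)$. The product of the two roots in $K$ is $-1$, so a root with $\re K>0$ is simple. By~(\ref{omega}) such a root lies on the unit circle, say $K=e^{i\varphi}$ with $0<|\varphi|<\pi/2$, and then $\Omega=i/(2\sin\varphi)$. The function
\[
\varphi\mapsto\hat F\big(e^{i\varphi},\,i/(2\sin\varphi)\big)
\]
is real-analytic on each of the two intervals defined by $0<\pm\varphi\le\pi/2$ and $\cos\varphi<a'$. It vanishes where $\cos\varphi<\sigma$, and hence throughout these intervals.

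It follows that $\hat F/(K^2+K/\Omega-1)$ is holomorphic in $K$ for $0<\re K<a'$. For $0<\re K<\sigma$ it is the transform of $\Phi_{tt}$. It also decreases rapidly, uniformly for $\sigma/2\le\re K\le a$. To see this, use the maximum principle: for fixed small $r$, every point is the centre of a circle of radius at most $r$ on which a given monic quadratic has modulus at least a universal constant times $r^2$.

We may therefore move the contour of the inverse transform from $\re K=\sigma/2$ to $\re K=a$, which gives $\Phi_{tt}=O(e^{ax})$. So $\ord\Phi_{tt}\ge\ord F$. Integrating twice in $t$, from $+\infty$ for $t\ge0$ and from $-\infty$ for $t\le0$, proves the lemma.
\end{proof}

\begin{proof}[Proof of proposition~\ref{half}]
Suppose that such a solution exists. We multiply $w$ and $G$ by a smooth function of $x$ which equals $1$ for $x\le-1$ and $0$ for $x\ge-1/2$, and keep their names. They then belong to $\mathcal E$, and~(\ref{weq}) holds up to a term of infinite order. Put
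\[
a=\min(\ord w,\kappa)\,,
\]
and call a function of $\mathcal E$ negligible if its order exceeds $a$. The term $B(w)$ is negligible, and so is any derivative of $w$ multiplied by a localised function. With $\Phi=\mathcal Tw$, equations~(\ref{weq}) and~(\ref{global}) give
\begin{equation}\label{Phi}
\mathcal Lw=-G+\text{negligible}\,,\qquad P\Phi=-\mathcal SG+\text{negligible}\,.
\end{equation}

\medskip\noindent{\it Step 1: $a=\kappa$.}
Assume that $a<\kappa$, so that $a=\ord w$ and $G$ is negligible. Then $\mathcal Lw$ is negligible, and by lemma~\ref{divide} so is $\Phi$. We now carry out stages (i) and (ii) near the $j$th ray.

In stage (i) we use the weight $W=e^{ax}$ and the set $\Sigma=\{(a,0)\}$. In stage (ii) we use $W=e^{ax}(1+e^{\eta_j})$, and $\Sigma$ is the segment from $(a,0)$ to $(a,0)+p_j$. In neither stage does $\Sigma$ contain a common zero. Indeed, $0<a<2<k_i+k_i^{-1}$ for all $i$, which settles stage (i). In stage (ii), the only points of $Z_j$ with $K>0$ and $\Omega\ge0$ are $p_j$ and $(k_j+k_j^{-1},0)$, and neither is on the segment. So we can choose every $\ell_z$ to be positive on $\Sigma$. In the notation of~(\ref{remove}) this implies
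\begin{equation}\label{kernel}
e^{-\ell_0s}\,W(X-sY)\le e^{-\delta s}\,W(X)\qquad\text{for some }\delta>0\text{ and all }s\ge0\,.
\end{equation}

Let $h$ be the unknown $\phi$ or $g$, with any number of the factors applied to it. Since $\ord w=a$, all derivatives of $h$ are $O(We^{\epsilon|X|})$ on the whole plane, for every $\epsilon>0$. Suppose that near the $j$th ray all derivatives of $\ell_zh$ are $O(We^{-\epsilon|X|})$ for some $\epsilon>0$. We claim that the same is true of $h$.

To prove this, split the integral~(\ref{remove}) at $s=\gamma|X|$ with $\gamma$ small. For $s\le\gamma|X|$, the point $X-sY$ has norm at least $|X|/2$. It lies either in a slightly larger sector, where the assumed bound applies, or in $x>0$, where $h$ vanishes. For $s\ge\gamma|X|$, equation~(\ref{kernel}) and the global bound give a contribution $O(We^{-\delta\gamma|X|/2})$. Derivatives are treated in the same way, and the claim follows.

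The data of stage (i) obey the assumed bound, and so $\phi$ does. By~(\ref{g}) the data of stage (ii) then obey it, and so $g$ does. Hence $w=O(e^{ax-\epsilon|X|})$ in every sector. This contradicts $a=\ord w$.

\medskip\noindent{\it Step 2: the static branch.}
Now $a=\kappa$. The operator $P$ contains the factor $\partial_t$, so $\int P\Phi\,\mathrm dt=0$ for every $x$. By~(\ref{Phi}) and~(\ref{G}),
\begin{equation}\label{must}
\sum_{V:\ \kappa_V=\kappa}\Delta_V\,I_V(x)\to0\quad\text{as }x\to-\infty\,,\qquad\text{where}\quad I_V(x)\equiv e^{-\kappa x}\int_{-\infty}^\infty\mathcal SG_V\,\mathrm dt\,.
\end{equation}
This sum is not empty and contains only triples. We show that $(-1)^NI_V(x)$ has a positive limit, possibly infinite, for each of them. Since all $\Delta_V>0$ by lemma~\ref{delta}, this contradicts~(\ref{must}).

By~(\ref{kappa}), both expressions in~(\ref{static}) are negative at $K=\kappa$. Therefore
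\begin{equation}\label{signs}
(-1)^NM_m(\kappa,0)>0\,,\qquad(-1)^{N-1}Q_m(\kappa,0)>0\,.
\end{equation}
Let $V=\{i<j<l\}$. The convex function $s\mapsto\sum_{v\in V}|k_v-\omega_vs|$ has corners at $1/c_i<1/c_j<1/c_l$. Its slope is $\omega_i-\omega_j-\omega_l$ between the first two corners, negative before them and positive after them.

Suppose first that $\omega_i\ne\omega_j+\omega_l$. The minimum is then attained at a single point $1/c_m$, and there are two possibilities:
\[
\begin{array}{llll}
\omega_i<\omega_j+\omega_l:&m=j\,,&\zeta\equiv p_l-p_i\,,&\rho\equiv(\omega_i-\omega_l)/\omega_j\in(0,1)\,;\\[2pt]
\omega_i>\omega_j+\omega_l:&m=i\,,&\zeta\equiv p_j+p_l\,,&\rho\equiv-(\omega_j+\omega_l)/\omega_i\in(-1,0)\,.
\end{array}
\]
In both cases $\zeta+\rho p_m=(\kappa,0)$, so $e^{\zeta\cdot X}$ is a positive multiple of $e^{\kappa x}e^{-\rho\eta_m}$.

We take $\eta_m$ as the integration variable in $I_V$. The integrand is $O(e^{-\gamma|\eta_m|})$ for some $\gamma>0$, uniformly in $x$. As $x\to-\infty$ with $\eta_m$ fixed, $\theta_n$ tends to $1$ for $n<m$ and to $0$ for $n>m$. So $G_V$ approaches $Ce^{\zeta\cdot X}\theta_m(1-\theta_m)$ together with its derivatives, up to an error $o(e^{\kappa x})$, where $C>0$. Time derivatives in $Q_m$ integrate to zero, and dominated convergence gives
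\[
\lim_{x\to-\infty}I_V=C\,Q_m(\kappa,0)\,J\,,\qquad J\equiv e^{-\kappa x}\int S_m\big[e^{\zeta\cdot X}\theta_m(1-\theta_m)\big]\,\mathrm dt\,,
\]
where $J$ does not depend on $x$. By~(\ref{S}), the integrand of $J$ is
\[
P(\zeta)\,e^{\zeta\cdot X}\theta_m-P\big[e^{\zeta\cdot X}\theta_m^2\big]=-P(\zeta)\,e^{\zeta\cdot X}(1-\theta_m)+P\big[e^{\zeta\cdot X}(1-\theta_m^2)\big]\,.
\]
For $0<\rho<1$ the two terms on the left are separately integrable, and the second integrates to zero. Then $J$ has the sign of $P(p_l-p_i)$, which is negative. For $-1<\rho<0$ we use the right-hand side in the same way. Then $J$ has the sign of $-P(p_j+p_l)$, which is again negative. By~(\ref{signs}), $(-1)^NI_V$ has a positive limit.

Suppose finally that $\omega_i=\omega_j+\omega_l$, so that $p_j+p_l-p_i=(\kappa,0)$. For $i\le m<j$ and $x/c_{m+1}\le t\le x/c_m$ we have
\[
e^{-\kappa x}\,\mathcal SG_V=C_mM_m(\kappa,0)+O(e^{-\gamma d})\,,
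\]
where $C_m>0$ and $d$ is the distance from $t$ to the nearer end of this interval. Outside $[x/c_j,x/c_i]$ the left-hand side decays exponentially with the distance from that interval. By~(\ref{signs}), $(-1)^NI_V=C|x|+O(1)$ with $C>0$. This completes the proof.
\end{proof}

\subsection{Proof of theorem~\ref{main}}

Let $q$ be an incoming $N$-soliton, $N\ge3$, normalised as in proposition~\ref{exp}. The two bounds of that proposition, together with~(\ref{LK}), show that $w$ is localised in $t\le0$.

Assume~(\ref{nowake}). In the quadrant $x\le0\le t$ the function $\ln f$ is localised, and so $w_{xx}=O(e^{-\sigma t})$ there, for some $\sigma>0$. By proposition~\ref{exp} and~(\ref{LK}), the functions $w$, $w_x$ and $w_{xx}$ are also $O(e^{Ct-\mu|x|/2})$. A weighted geometric mean of these bounds shows that $w_{xx}$ decays exponentially in $|X|$ in the quadrant. Integrating twice from $x=-\infty$ gives the same for $w$. By~(\ref{LK}), $w$ is then localised in all of $x\le0$, which contradicts proposition~\ref{half}. So~(\ref{nowake}) fails.

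Now suppose that $q$ is also outgoing, with solitons $q_j^+$. Since $\ln(1+e^{-\eta})=\ln(1+e^\eta)-\eta$, the solution $q(-X)$ is incoming. Proposition~\ref{exp} and~(\ref{LK}) then show that $q_{xx}-\sum_j(q_j^+)_{xx}=O(e^{-\sigma t})$ as $t\to+\infty$, uniformly in $x$. Each $(q_j^+)_{xx}$ decays exponentially in $t$, uniformly for $x\le0$. So~(\ref{nowake}) holds, which we have just excluded. By reflection, a pure solution cannot have three or more outgoing solitons either. \qed

\section{Soliton resolution conjecture}\label{sec:blow}

In the simulations of~\cite{tBZ} some lumps blew up instead of resolving into solitons and radiation. Here we show that smooth localised solutions of the equation can indeed blow up. We use a degenerate two-soliton solution; collapsing solutions built from solitons are known for the Boussinesq equation~\cite{BZ}.

\begin{proposition}
Let $k>\sqrt3$ and $\eta=kx-\omega(k)t$, and put
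\[
f=1+\big(x-\omega'(k)t\big)e^\eta+A\,e^{2\eta}\,,\qquad A=\frac{(1+k^2)(k^2-3)}{12k^2(1-k^2)^2}\,.
\]
There is a finite time $t_*$ such that $q=\ln f$ is a smooth solution of~(\ref{mrlw}) for $t<t_*$, with second derivatives decaying exponentially in $x$. As $t\to t_*$, the quantity $\sup_x|u|$ is bounded above and below by positive multiples of $(t_*-t)^{-3/2}$.
\end{proposition}

\begin{proof}
Take $k_1=k+\epsilon$, $k_2=k$ and $\delta_1=\delta_2=0$. The function
\[
1+\epsilon^{-1}(e^{\eta_1}-e^{\eta_2})-\epsilon^{-2}A_{12}\,e^{\eta_1+\eta_2}
\]
makes the right-hand side of~(\ref{bil}) vanish. By~(\ref{pair}) it tends to $f$ as $\epsilon\to0$, together with its derivatives. So $\ln f$ solves the equation wherever $f>0$. Now
\[
e^{-\eta}f=h(\eta)-\lambda t\equiv\psi\,,\qquad h(\eta)=e^{-\eta}+\frac\eta k+Ae^\eta\,,\qquad\lambda=\frac{2k^2}{(1-k^2)^2}\,.
\]
As $A>0$, the function $h$ has $h''>0$ and a unique minimum, at $\eta_0$ say. Thus $f>0$ for all $x$ exactly when $t<t_*\equiv h(\eta_0)/\lambda$. For these times the second derivatives of $q$ are $O(|x|e^{-k|x|})$ at large $|x|$. Finally,
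\[
u=\frac{k\,\omega(k)\,h''}{\psi}-\frac{k\,h'\,\big(\omega(k)h'+\lambda\big)}{\psi^2}\,.
\]
Near $\eta_0$, $\psi$ is comparable to $(\eta-\eta_0)^2+(t_*-t)$ and $h'$ to $\eta-\eta_0$. Away from $\eta_0$, $u$ stays bounded. This gives the stated rate.
\end{proof}

\section{Conclusions and further comments}

For the mRLW equation the three-soliton condition is necessary for elastic scattering, and not merely for Hirota's formula. Since it fails for every triple of speeds greater than one, there are no pure solutions with three or more such solitons, whether or not one asks for additive phase-shifts.

Equation~(\ref{Delta}) suggests why the simulations did not detect this. If the $k_j$ are scaled by a small factor $\epsilon$, then Hirota's ansatz, whose phase-shifts are exactly additive, has error $G=O(\epsilon^{12})$, while the term $q_{xxtt}$ is of size $\epsilon^4$. The coefficient $\Delta_V$ also contains the squared differences of the wave numbers. We have not turned these observations into a bound on the amount of radiation.

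Let us state the limits of the theorem. Unlike~\cite{MM,LY}, where a conserved energy is available, we assume a rate of convergence in~(\ref{in}). Appendix~\ref{appB} uses only a fixed number of time integrations, so one sufficiently high power of $t$, depending on the wave numbers, would be enough. Convergence with no rate is not covered. We do not construct incoming solutions, nor decide whether they survive the collision without blowing up. The theorem concerns the full field $q$, and it does not say how the remainder is divided between a static wake in $q_{xx}$ and radiation in $u$. Lastly, the solutions of section~\ref{sec:blow} are not the particular lumps simulated in~\cite{tBZ}.

Lemma~\ref{inter} holds for every bilinear equation of KdV type. It would be interesting to know for which other partially integrable models it leads to the same conclusion.

\appendix

\section{The three-soliton coefficient}\label{appA}

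We prove~(\ref{Delta}) for $V=\{1,2,3\}$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $k_i$, and $s_1,s_2,s_3$ those in the $k_i^2$. Products below run over $i<j$. We put
\[
D=1-s_1+s_2-s_3\,,\qquad\varpi=\prod(k_i+k_j)\,,\qquad\alpha=e_2\,,\qquad\beta=e_1e_3\,.
\]
These satisfy
\begin{equation}\label{rules}
\alpha^2=s_2+2\beta\,,\qquad\beta^2=s_3(s_1+2\alpha)\,,\qquad e_3\varpi=\alpha\beta-s_3\,.
\end{equation}
At $(K,\Omega)=p_1+p_2+p_3$ one finds
\[
D\,\Omega=e_1+3e_3-e_1e_2+e_2e_3\,,\qquad D\,[K-(1-K^2)\Omega]=\varpi\,(3-s_1-\alpha+\beta)\,.
\]
With $r=9-3s_1+s_2$, we define
\begin{align*}
F_1&\equiv e_3D\,\Omega=3s_3+s_3\alpha+\beta-\alpha\beta\,,\\
F_2&\equiv(3-s_1-\alpha+\beta)\prod(1+k_ik_j)=3-s_1-s_2+3s_3+(2-s_1+s_3)(\alpha+\beta)\,,\\
F_3&\equiv\prod(3-k_i^2+k_ik_j-k_j^2)=(3-s_1)r+8s_3+r\alpha+s_1\beta-2\alpha\beta\,.
\end{align*}

The definition of $\Delta_V$ gives
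\[
\Delta_V\prod\Pi(k_i,-k_j)=\sum_\pm P(p_1+p_2+p_3)\prod\Pi(k_i,k_j)\,,
\]
where the sum is over the four sign changes of $(k_1,k_2,k_3)$ modulo an overall sign. These leave $\varpi^2\prod(k_i-k_j)^2$ unchanged, and so
\begin{equation}\label{sum}
\Delta_V=\frac1{D^2}\prod\frac{(k_i-k_j)^2}{(1-k_ik_j)(3-k_i^2-k_ik_j-k_j^2)}\ \sum_\pm\frac{F_1F_2F_3}{\alpha\beta-s_3}\,.
\end{equation}
The four values of $\alpha$ are the roots of the quartic $(\alpha^2-s_2)^2-4s_3(s_1+2\alpha)$, whose derivative is $8(\alpha\beta-s_3)$. By Lagrange interpolation the last sum equals $4[F_1F_2F_3]$. Here $[\,\cdot\,]$ is the coefficient of $\alpha\beta$ after reduction by~(\ref{rules}) to the basis $1,\alpha,\beta,\alpha\beta$. The rules give
\begin{gather*}
\big[(u_0+u_1\alpha+u_2\beta+u_3\alpha\beta)F_3\big]=-2u_0+s_1u_1+r\,\big(u_2+(3-s_1)u_3\big)\,,\\
(\alpha+\beta)F_1=-s_3(s_1+s_2)+s_3(1-s_1)\alpha+(s_3-s_2)\beta+(1+s_3)\alpha\beta\,.
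\end{gather*}
Hence
\begin{align*}
[F_1F_3]&=(s_1-2)r+(s_1-6)s_3\,,\\
[(\alpha+\beta)F_1F_3]&=\big(3-s_1-s_2+(4-s_1)s_3\big)r+(3s_1+2s_2-s_1^2)s_3\,.
\end{align*}
Combining these with the two coefficients of $F_2$, we obtain
\[
[F_1F_2F_3]=s_3\,(3-2s_1+s_2)\,\big\{(5-s_1)(3-2s_1+s_2)-(6-s_1)D\big\}\,.
\]
Since $3-2s_1+s_2=D\,(c_1+c_2+c_3)$, equation~(\ref{sum}) becomes~(\ref{Delta}).

\section{Exponential convergence}\label{appB}

We prove proposition~\ref{exp}. A function is called rapidly decreasing if it is $O(|t|^{-n})$ for all $n$ as $t\to-\infty$, uniformly in $x$. The constant $\sigma>0$ may decrease from line to line.

Let $v=q-\ln f$. By~(\ref{in}) and~(\ref{LK}), all derivatives of $v$ of order at least two are rapidly decreasing. So
\[
w=\int_{-\infty}^t(t-s)\,v_{tt}(x,s)\,\mathrm ds
\]
is rapidly decreasing with all its derivatives. The difference $v-w$ is affine in $t$, and its second derivatives tend to zero as $t\to-\infty$. It is therefore affine in $X$, and we subtract it from $q$.

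\subsection{The free equation}

Let $h$ be bounded on every half-plane $t\le t_1$ and rapidly decreasing, together with all its derivatives. The operators $\mathcal J=(1-\partial_x^2)^{-1}$ and $\mathcal J\partial_x$ are convolutions with integrable kernels, and $h_{tt}+\mathcal J\partial_xh_t=-\mathcal JPh$. The operator $e^{-s\mathcal J\partial_x}\mathcal J$ has the kernel
\[
\mathcal K_s(y)=\frac1{2\pi i}\int_{i\mathbb R}\frac{e^{Ky-s\omega(K)}}{1-K^2}\,\mathrm dK\,.
\]
By~(\ref{omega}), $|\re\omega(K)|\le2\nu$ when $|\re K|\le\nu\le1/2$. Shifting the contour gives $|\mathcal K_s(y)|\le Ce^{2\nu s-\nu|y|}$ for $s\ge0$ and $0\le\nu\le1/2$. The choice $\nu=1/(2+s)$ shows that $\|\mathcal K_s\|_{L^1}\le C(1+s)$. So we may use Duhamel's formula from $t=-\infty$, and one further integration gives
\begin{equation}\label{duh}
h(t)=-\int_0^\infty\mathcal G_s*(Ph)(t-s)\,\mathrm ds\,,\qquad\mathcal G_s=\int_0^s\mathcal K_{s'}\,\mathrm ds'\,.
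\end{equation}
Taking $\nu=1/(2+s)$ and $\nu=2\mu$ respectively, we have, for $0<\mu\le1/4$,
\begin{equation}\label{Gb}
\|\mathcal G_s\|_{L^1}\le C(1+s)^2\,,\qquad\int e^{\mu|y|}\,|\mathcal G_s(y)|\,\mathrm dy\le C_\mu e^{5\mu s}\,.
\end{equation}

\subsection{Decay in time}

For $t\le0$ let $m(t)$ be the supremum of $|w|$ over all $x$ and all times up to $t$. Given a weight $W$, we call a function \emph{small} if each of its derivatives is bounded by
\[
W\,\big(\epsilon(t)\,m(t)+Ce^{\sigma t}\big)
\]
for some non-decreasing, rapidly decreasing $\epsilon$. Since $m$ is non-decreasing, a bound of this form survives backward integration in time against any polynomial.

Take first $W=1$. By~(\ref{LK}), the derivatives of $B(w)$ are $O(m^{3/2})$, and $m^{1/2}$ is rapidly decreasing. So $\mathcal Lw$ is small by~(\ref{weq}), and $P\mathcal Tw$ is small by~(\ref{global}). Equations~(\ref{duh}) and~(\ref{Gb}) then show that $\mathcal Tw$ is small.

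We carry out stages (i) and (ii) near the $j$th ray, with $W=1$ and $W=1+e^{\eta_j}$ respectively. The unknowns $\phi$ and $g$, and all their derivatives, are bounded on $t\le0$ by $W$ times a rapidly decreasing function. There are two kinds of factors.

For $z=0$ and $z=p_j$ we take $\ell_z=c_jK-\Omega=\partial_t+c_j\partial_x$. Formula~(\ref{remove}) then integrates backwards in time, parallel to the $j$th ray. The path stays in the sector and $W$ is constant on it, so smallness is preserved.

Every other common zero $z=(K_z,\Omega_z)$ has $K_z\ne0$ in stage (i), and $K_z\notin[0,k_j]$ in stage (ii). We take $\ell_z=1-K/K_z$. Formula~(\ref{remove}) then integrates at fixed $t$, and~(\ref{kernel}) holds. For small $\gamma$, the range $s\le\gamma|t|$ stays in a slightly larger sector, and the rest contributes $O(We^{\sigma t})$. Again smallness is preserved.

Thus $\phi$ and then $g$ are small near each ray. It follows that $m(t)\le\epsilon(t)m(t)+Ce^{\sigma t}$, and since $\epsilon(t)\to0$ we conclude that $m(t)\le Ce^{\sigma t}$.

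\subsection{Decay in space}

We write~(\ref{weq}) as
\[
Pw=-G-(\mathcal L-P)w-B(w)\,.
\]
The function $G$ and the coefficients of the second-order operator $\mathcal L-P$ are $O\big(\sum_je^{-|\eta_j|}\big)$ everywhere. So the first two terms on the right are $O(e^{-\sigma|X|})$ for $t\le0$, by the time decay just proved, and $O(e^{Ct-\sigma|x|})$ for $t\ge0$.

Let $w^*(x,t)$ be the supremum of $|w|$ on $[x-1,x]\times[t-1,t]$. By~(\ref{LK}) and the boundedness of the second derivatives, $|B(w)|\le Ce^{\sigma t}w^*$ for $t\le0$, and $|B(w)|\le Cw^*$ for $t\ge0$.

Fix $0<\mu\le\min(\sigma/10,1/4)$. For $R>1$, let $n(t)$ be the supremum of $\min(e^{\mu|x|},R)\,|w|$ over all $x$ and all times up to $t$. It is finite, and~(\ref{duh}) and~(\ref{Gb}) give
\begin{align*}
n(t)&\le C\int_{-\infty}^te^{\sigma s/2}\big(1+n(s)\big)\,\mathrm ds&&(t\le0)\,,\\
n(t)&\le Ce^{Ct}\big(1+n(0)\big)+C\int_0^te^{5\mu(t-s)}\,n(s)\,\mathrm ds&&(t\ge0)\,,
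\end{align*}
with constants independent of $R$. Gronwall's inequality yields $n(t)\le Ce^{C\max(t,0)}$. Letting $R\to\infty$ completes the proof. \qed

\end{document}
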